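\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\par\nopagebreak\smallskip}
\newcommand{\cO}{{\cal O}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\C}{{\bf C}}

\title{\large\sc Hypermultiplet Couplings in Heterotic\\ Little String Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We compute the zero-momentum limit of all tree-level amplitudes of four massless hyperini in the double scaled Little String Theories (LST) of the $SO(32)$ and $E_8\times E_8$ heterotic strings. The computation is done in the $SL(2)/U(1)\times SU(2)/U(1)$ SCFT, for any five-brane charge $N$ and exactly in $\alpha'$, and it covers both charged fields and gauge singlets. Independently, we compute the Riemann tensor of the moduli space of $N-1$ instantons of $SO(32)$ or $E_8$ at the vacuum identified by Gava, Narain and Sarmadi. The two tensors agree in every component, up to one overall constant. The known matching of multiplicities and charges is thus extended to the interactions. The amplitudes also give the full inverse mass matrix of the broken $Sp(N-1)$ gauge theory, whose massive vector multiplets are not perturbative string states.
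\end{abstract}

\section{Introduction}

Little String Theories (LST) are the six-dimensional theories left on a stack of NS5-branes when the asymptotic string coupling is sent to zero \cite{seiberg}. They are holographically dual to strings in the five-brane throat \cite{chs,abks}. In the double scaling limit of \cite{gk} the throat with $N$ units of flux is capped, and the internal SCFT becomes
\begin{equation}
\Big(\frac{SL(2,{\bf R})}{U(1)}\times\frac{SU(2)}{U(1)}\Big)\Big/Z_N . \label{cft}
\end{equation}
The heterotic throat was studied by Gremm and Kapustin \cite{grk}, who related it to $N-1$ small instantons. Gava, Narain and Sarmadi \cite{gns} then considered the heterotic string on (\ref{cft}). They found $2N-3$ singlet hypermultiplets and $N-1$ half-hypermultiplets in a representation $\bf R$, which is the $({\bf 2},{\bf 28})$ of $SU(2)_f\times SO(28)$ or the $\bf 56$ of $E_7$. They identified the dual vacuum as a $Z_N$ symmetric point of the instanton moduli space, and matched the multiplicities and charges of the string states with those of chiral operators. The moduli of the case $N=2$ were also constructed in \cite{murthy}.

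These tests concern the spectrum. In the type II theories interactions have been tested as well. The $F^4$ coupling was compared with the prediction of string duality in \cite{afks,lsz} and determined from supersymmetry and duality in \cite{lswy}. It was related to a bosonic minimal string in \cite{st}, and evaluated numerically for $N\leq5$, together with the next order in $\alpha'$, in \cite{clswy}. We know of no such test in the heterotic theories. There the Higgs branch is a curved hyperk\"ahler manifold, so that there is something to compare already at two derivatives.

In this paper we make the comparison. Let $\cal M$ be the moduli space of $N-1$ centered, framed instantons of $SO(32)$ or $E_8$ on ${\bf R}^4$, with its $L^2$ metric. Its complexified tangent space has the form $E\otimes\C^2$, and its Riemann tensor is a symmetric four-linear form $\Omega$ on $E$. This form is the four-fermion coupling of the sigma model on $\cal M$ \cite{sierra}. Our main result is the following.

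\medskip
{\it For every $N\geq2$, and for both heterotic strings, table 1 gives an isometry between the normalizable massless half-hypermultiplets and the space $E$ at the vacuum of \cite{gns}. Under this isometry the zero-momentum sphere amplitude of any four hyperini equals $\Omega$, up to a non-zero constant common to all components.}
\medskip

Both sides are obtained in closed form. For example, label the copies of $\bf R$ by $n=1,\dots,N-1$. The coupling of four of them vanishes unless $\sum n_a=2N$. Using permutations and the conjugation $n_a\to N-n_a$, we can take $n_1$ to be the smallest of the eight numbers $n_a,N-n_a$. The coupling is then
\begin{equation}
n_1\Big[{\cal K}+\frac12\Big(\frac{n_3-n_4}{n_1+n_2}\,\omega_{12}\omega_{34}
+\frac{n_2-n_4}{n_1+n_3}\,\omega_{13}\omega_{24}
+\frac{n_2-n_3}{n_1+n_4}\,\omega_{14}\omega_{23}\Big)\Big], \label{main}
\end{equation}
where $\omega$ is the symplectic form of $\bf R$ and $\cal K$ is its symmetric quartic invariant. The coefficient of $\cal K$ is the type II $F^4$ coupling, which is known from the works cited above. The other terms, and the couplings of the singlets, require new world-sheet integrals.

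To evaluate them we use the higher equations of motion of Liouville theory \cite{hem}, following the idea of Belavin and Zamolodchikov \cite{bz}. The heterotic integrands contain extra holomorphic poles and derivatives, so the boundary terms are needed one level beyond those of \cite{bz}. Our inputs are the published correlators of the $SU(2)$ WZW model, of the cigar and of Liouville theory. We state them where they are used and do not rederive them. No duality is assumed.

The plan is as follows. In section 2 we review the massless states of the heterotic CFT. In section 3 we express their amplitudes in terms of Virasoro correlators, and in section 4 we integrate these over the sphere. In section 5 we compute the curvature of the Higgs branch, first for $SO(32)$ and then for $E_8$, and compare. Section 6 contains a consequence for the massive states and some open questions.

\section{Review of the heterotic CFT}

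We take the right-movers to be supersymmetric, and refer to the two factors of (\ref{cft}) as $sl$ and $su$. The CFT has $N-1$ normalizable short multiplets of the $(4,4)$ algebra \cite{gk,gns,clswy}. From the $n$-th one we take the operators $\cO_n^\sigma$, $\sigma=\pm1$, whose right-moving part is a Ramond ground state and whose left-moving part is a chiral ($\sigma=+$) or antichiral ($\sigma=-$) primary in both factors. They form a doublet of $SU(2)_f$. Their left-moving R-charges are
\begin{equation}
Q^{su}=\frac{n-\sigma}{N}-\frac{1-\sigma}{2},\qquad Q^{sl}=\sigma-Q^{su}, \label{charges}
\end{equation}
and the right-moving ones are given by the same formula with $\sigma=0$. The left-moving weights are $d/2N$ in the $su$ factor and $(N-d)/2N$ in the $sl$ factor, where $d=n-1$ for $\sigma=+$ and $d=N-n-1$ for $\sigma=-$.

A hyperino has vertex operator $e^{-\bar\varphi/2}\bar S_\alpha e^{ikX}\psi$, with $\psi$ one of
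\begin{equation}
q_n^{I\sigma}=\lambda^I\cO_n^\sigma,\qquad
x_n^\sigma=\sqrt N\,G^{su,-\sigma}_{-1/2}\cO_n^\sigma,\qquad
y_n^\sigma=\sqrt N\,G^{sl,-\sigma}_{-1/2}\cO_n^\sigma . \label{states}
\end{equation}
Here $\lambda^I$ are the free gauge fermions, $I=1,\dots,28$. In the $E_8\times E_8$ theory $I=1,\dots,12$, and the remaining components of the $\bf 56$ follow by $E_7$ symmetry. We give $\cO_n^\sigma$ unit norm, and normalize the supercurrents so that $G_{-1/2}$ acting on a chiral primary of weight $h$ gives a state of squared norm $2h$. The resulting norms are in table 1. The states $x_1^+$ and $x^-_{N-1}$ vanish, which leaves the $2N-3$ singlet hypermultiplets of \cite{gns}. The two-point function defines a symplectic form. We choose phases so that $\omega(\psi_n^+,\psi^-_{N-n})=\|\psi_n^+\|^2$ for each type of state.

\begin{table}[t]
\centering
\begin{tabular}{lcl}
{\bf State} & {\bf Squared norm} & {\bf Tangent vector}\\[1mm]
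$q_n^{I\sigma}$ & $1$ & $\delta q^I=e_n\otimes\chi^\sigma$\\
$x_n^+$ & $n-1$ & $\delta B=\beta_{n-N}$\\
$x_n^-$ & $N-n-1$ & $\delta A=\alpha_{n}$\\
$y_n^+$ & $N-n+1$ & $\delta B=\beta_{n}$\\
$y_n^-$ & $n+1$ & $\delta A=\alpha_{n-N}$
\end{tabular}
\caption{\it Massless half-hypermultiplets, $n=1,\dots,N-1$. The last column is explained in section 5.}
\end{table}

The spin fields and superghosts of four hyperini contribute $\epsilon_{\alpha\beta\gamma\delta}\prod_{a<b}\bar z_{ab}^{-1/2}$. We remove the spinor wave functions and a constant which does not depend on the states. At zero momentum what remains is
\begin{equation}
{\cal A}=\int d^2z\,\prod_{a<b}\bar z_{ab}^{-1/2}\,
\langle\psi_1(z)\psi_2(0)\psi_3(1)\psi_4(\infty)\rangle , \label{amp}
\end{equation}
where $d^2z$ is the area element. The usual continuation in the Mandelstam variables amounts to doing the angular integration first near each puncture. We will see that the integral then converges.

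Conservation of the right-moving $su$ charge gives $\sum n_a=2N$. The momentum of $\cO_n^\sigma$ around the cigar is proportional to $\sigma$, and the supercurrents carry none, so $\sum\sigma_a=0$. The amplitude is symmetric under permutations and under the charge conjugation $(n_a,\sigma_a)\to(N-n_a,-\sigma_a)$. We can therefore assume throughout that
\begin{equation}
n\equiv n_1\leq n_a\leq N-n,\qquad a=2,3,4. \label{range}
\end{equation}
We will use the notation
\begin{equation}
\nu_a=N-n_a,\qquad \nu_0=N+n,\qquad m_a=n+n_a,\qquad S=n^2-1,\qquad t=\frac1N ,
\end{equation}
with $m\equiv m_2$, and $\gamma(x)=\Gamma(x)/\Gamma(1-x)$. Notice that $m_a\leq N$, and that the selection rule reads $\nu_3+\nu_4=m$.

\section{Four-point amplitudes}

\head{The coset correlators}

The correlator of four $\cO$'s reduces to one of the $(1,N)$ minimal string, as found in \cite{st}. We go through the reduction because we need each factor separately, with its normalization.

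In the $su$ factor we need the $SU(2)_{N-2}$ correlator with spins $2j_a+1=(n,n_2,\nu_3,\nu_4)$, the first two fields being of highest weight and the last two of lowest weight. It is the value at $x=0$ of the Zamolodchikov--Fateev integral \cite{zf}
\[
|z|^{4tj_1j_2}|1-z|^{4tj_1j_3}\!\int\prod_{i=1}^{2j_1}
\frac{d^2w_i\,|w_i-x|^2}{|w_i-z|^{2tk_1}|w_i|^{2tk_2}|w_i-1|^{2tk_3}}\prod_{i<j}|w_{ij}|^{4t},
\]
where $k_1=1+\sum j_a$, $k_2=N-1+j_1+j_2-j_3-j_4$ and $k_3=N-1+j_1+j_3-j_2-j_4$. In our case $(k_1,k_2,k_3)=(m_2-1,N-1,m_4-1)$. The substitution $w\to(z-w)/(1-w)$ turns this into $|1-z|^{1-n}M$, with
\begin{align}
M={}&{\rm const}\cdot|z|^{t(n-1)(n_2-1)}|1-z|^{t(n-1)(n_3-1)}\nonumber\\
&\times\int\prod_{i=1}^{n-1}d^2w_i\,|w_i|^{t(2+\eta-2m_2)}|w_i-1|^{t(2+\eta-2m_3)}|w_i-z|^{t(2-\eta)}\prod_{i<j}|w_{ij}|^{4t}. \label{M}
\end{align}
Here $\eta=\sum n_a-2N$. It is zero at present, and is kept for later use. After removing the $U(1)$ current, the parafermion correlator is $M\prod_{a<b}|z_{ab}|^{-(n_a-1)(n_b-1)/(N-2)}$. For $N=2$ this factor is a constant.

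For the $sl$ factor, consider Liouville theory with $b^2=t$, $Q=b+1/b$ and cosmological constant $\mu_L$, and set $\hat\mu=\pi\mu_L\gamma(t)$. Let $V_\nu=e^{2\alpha\phi}$ with $\alpha=b(N+1-\nu)/2$. Its weight and its reflection coefficient, $V_\nu={\cal R}(\nu)V_{-\nu}$, are \cite{dozz}
\begin{equation}
\Delta(\nu)=\frac{(N+1)^2-\nu^2}{4N},\qquad
{\cal R}(\nu)=N\hat\mu^{\,\nu}\,\frac{\gamma(1-t\nu)}{\gamma(1+\nu)} . \label{refl}
\end{equation}
We write $\Delta_a=\Delta(\nu_a)$ and $\Delta_{ab}=\Delta_a-\Delta_b$.

Take four $SL(2)_k/U(1)$ parafermions, $k=N+2$, with spins $j_a$ and charges ${\sf m}_a=\bar{\sf m}_a$ adding up to $k$. According to \cite{ribault}, their correlator is a constant times
\[
\prod_a\gamma(-j_a-{\sf m}_a)\prod_{a<b}|z_{ab}|^{(k-2{\sf m}_a)(k-2{\sf m}_b)/k}\,\Big\langle\prod_aV_{-2j_a-1}(z_a)\Big\rangle ,
\]
and the two-point coefficient is ${\cal R}(-2j-1)\gamma(-j+{\sf m})\gamma(-j-{\sf m})$. Our operators are the residues at ${\sf m}_a=-j_a=(\nu_a+1)/2$. Their correlator is therefore proportional to $\Lambda\prod_{a<b}|z_{ab}|^{(n_a+1)(n_b+1)/(N+2)}$, where
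\begin{equation}
\Lambda=\langle V_{\nu_1}(z)V_{\nu_2}(0)V_{\nu_3}(1)V_{\nu_4}(\infty)\rangle .
\end{equation}

Finally we restore the two R-currents, which have $\hat c=1\mp2/N$. Each contributes $\prod z_{ab}^{Q_aQ_b/\hat c}$. With $c_a=n_a-\sigma_a$, and omitting antiholomorphic powers, the two factors of $\langle\cO\cO\cO\cO\rangle$ become
\begin{equation}
F^{su}=M\prod_{a<b}z_{ab}^{-\frac{c_ac_b}{2N}+\frac{(1-\sigma_a)(1-\sigma_b)}4},\qquad
F^{sl}=\Lambda\prod_{a<b}z_{ab}^{\frac{c_ac_b}{2N}+\frac{(1+\sigma_a)(1+\sigma_b)}4}. \label{F}
\end{equation}
The omitted powers are the same with $\sigma_a=0$. Their product is $\prod\bar z_{ab}^{1/2}$, which cancels the prefactor in (\ref{amp}).

We put the normalization of the states into $M$. The squared norm of a cigar bound state is proportional to the residue of the two-point coefficient \cite{lsz}, which is $N\hat\mu^{\nu_a}\gamma(tn_a)$. The powers of $\hat\mu$ multiply to a constant, so each leg gives $\gamma(tn_a)^{-1/2}$. Two unit-normalized highest weight $SU(2)$ fields fuse into the one of spin $j_1+j_2$ with squared coefficient \cite{zf}
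\[
\frac{\gamma(t)\,\gamma(t(2j_1+2j_2+1))}{\gamma(t(2j_1+1))\,\gamma(t(2j_2+1))}.
\]
Applying this to the pairs $(12)$ and $(34)$, and using $\gamma(t\nu_a)\gamma(tn_a)=1$, we get
\begin{equation}
M\simeq \mu_Lb\,\frac{\gamma(t)\gamma(t(m-1))}{\gamma(tn)\gamma(tn_2)}\,|z|^{t(n-1)(n_2-1)},\qquad z\to0 . \label{Mnorm}
\end{equation}
The factor $\mu_Lb$ does not depend on the states. It is our choice of overall constant.

\head{The left-moving contractions}

By (\ref{F}), $F^{su}F^{sl}=M\Lambda\,z_{ij}z_{kl}$, where $i,j$ are the chiral legs and $k,l$ the antichiral ones. The signs are fixed by $SU(2)_f$ invariance. With $\epsilon_{ab}=(\sigma_a-\sigma_b)/2$, the correlator is
\begin{equation}
M\Lambda\,(\epsilon_{14}\epsilon_{23}\,z_{13}z_{24}-\epsilon_{13}\epsilon_{24}\,z_{14}z_{23}), \label{W}
\end{equation}
and the bracket is totally antisymmetric in the four legs.

The fermions $\lambda^I$ in (\ref{states}) are contracted in pairs, each pair giving $\delta^{I_aI_b}/z_{ab}$. The supercurrents are handled by the ${\cal N}=2$ Ward identities of each factor, as in \cite{dkl}. Two chiral and two antichiral superfields have four odd coordinates $\vartheta_a$, which the four global supercharges can set to zero. Their correlator is thus determined by its lowest component. One writes that component as a function of the four differences $z_{ik}$ between a chiral and an antichiral leg, and replaces $z_{ik}$ by $z_{ik}-N\vartheta_i\vartheta_k$.

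It follows that a pair $x_i^+x_k^-$ is contracted like a pair of free fermions, with $\delta^{IJ}$ replaced by the operator $-N\Theta_{ik}$ acting on $F^{su}$. Here $\Theta_{ik}=z_{ik}\,\partial/\partial z_{ik}$. The same holds for $y_i^+y_k^-$ and $F^{sl}$, and all other contractions vanish. On a two-point function $-N\Theta$ gives the squared norms of table 1, so the signs agree with our choice of phases. The amplitude is a sum over pairings,
\begin{equation}
{\cal A}=(12|34)+(13|24)+(14|23), \label{pairings}
\end{equation}
and it suffices to compute the first term. For four charged fields (\ref{W}) gives
\begin{equation}
(qq|qq)=\delta^{I_1I_2}\delta^{I_3I_4}\int d^2z\Big(\epsilon_{13}\epsilon_{24}\frac1z+\epsilon_{14}\epsilon_{23}\frac{z-1}z\Big)M\Lambda . \label{qint}
\end{equation}

When singlets are present we can take $\sigma_1=\sigma_3=\sigma$ and $\sigma_2=\sigma_4=-\sigma$. Since $z=z_{12}z_{34}/z_{14}z_{32}$, the $su$ correlator at general points is
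$z_{14}^{-td_1}z_{32}^{-td_2}z_{34}^{t(d_2-d_3)}F^{su}(z)$. Hence, with $\theta=z\partial_z$,
\[
N\Theta_{12}=N\theta,\qquad N\Theta_{34}=N\theta+d_2-d_3=N\theta+\sigma(n-\nu_4).
\]
Define
\begin{equation}
I_k=\int\frac{d^2z}{z}\,(\theta^kF^{su})\,F^{sl}, \label{Ik}
\end{equation}
with phases such that $F^{su}F^{sl}=(1-z)M\Lambda$. Leaving out the factors $\delta^{IJ}$, we have
\begin{align}
(xx|qq)&=-NI_1,\qquad (qq|xx)=-NI_1-\sigma(n-\nu_4)I_0,\nonumber\\
(xx|xx)&=N^2I_2+\sigma(n-\nu_4)NI_1 . \label{xint}
\end{align}
In the $sl$ factor $d_2-d_3$ is replaced by its opposite, and $\theta$ can be moved from $F^{sl}$ to $F^{su}$ by integrating by parts. The estimate (\ref{estimate}) below shows that this gives no boundary terms. So {\it replacing a pair $xx$ by a pair $yy$ reverses the sign}.

\section{The integral over the sphere}

All the integrals above have the form $\int d^2z\,(\cP M)\Lambda$, where $\cP$ is a differential operator in $z$ of order at most two. Its coefficients are rational, with poles at most at $0$, $1$ and $\infty$. Let $u=z$ for $a=2$ and $u=1-z$ for $a=3$. Near the punctures
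\begin{equation}
\cP=\frac1u\,p_a\Big(u\partial_u+\frac S{2N}\Big)+O(u^0),\qquad \cP=p_\infty(\theta)+O(1/z),
\end{equation}
where $p_a$ and $p_\infty$ are polynomials, and $u\partial_u$ and $\theta$ count as being of order one. We will show that
\begin{align}
\int d^2z\,(\cP M)\Lambda={}&\frac{\partial}{\partial\nu}\Big[(\nu_0+\nu)\sum_s\Big(1+\frac s\nu\Big)\,p_\infty\Big(\frac{n-1}2-\frac{S+2s\nu+s^2}{4N}\Big)\Big]_{\nu=\nu_4}\nonumber\\
&+n\nu_4\sum_{a=2,3}\Big[\frac{p_a(0)}{m_a}-\frac{S\,(2\nu_0-3m_a)}{24N^2}\,p_a''\Big]. \label{master}
\end{align}
Here and below $s$ takes the $n$ values $1-n,3-n,\dots,n-1$.

\head{Deforming the parameters}

We keep $n$ and $\cP$ fixed, and move $N,n_2,n_3,n_4$ to generic values near the physical ones, so that $\eta\neq0$. The expression (\ref{M}) is the integral of Fateev and Litvinov (\cite{fl}, eq.\ (1.28) with $b^2\to-t$). It is a single-valued Virasoro correlator of central charge $25-6Q^2$ and weights $1-\Delta_a$, whose first field is degenerate at level $n$. Near $z=0$ it is a sum of $n$ diagonal blocks with coefficients $C_s^M$ and intermediate weights $1-h_s$, where
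\[
h_s=\Delta(\nu_2+s).
\]
The term displayed in (\ref{Mnorm}) is the one with $s=1-n$.

Because of (\ref{range}), the integral (\ref{M}) converges absolutely. The Liouville momenta obey $\alpha_a<Q/2$ and $\sum\alpha_a>Q$. Both $M$ and $\Lambda$ are therefore holomorphic in the parameters near the physical point. The intermediate fields $V_{\nu'}$ in $\Lambda$ have either imaginary $\nu'$, or positive $\nu'=\nu_2-n-1-2r$ with $r=0,1,\dots$ \cite{dozz}. Thus $M\Lambda$ is made of terms
\begin{equation}
|z|^{2\delta-2}\,(1+O(z,\bar z)),\qquad \delta=\frac{(\nu_2+s)^2-\nu'^2}{4N}, \label{estimate}
\end{equation}
and $\delta\geq1/4N$ at the physical point. The other punctures are similar. With one extra pole, the leading term has zero angular average and the remainder is integrable. So our integrals converge uniformly and are continuous in the parameters. (Individual terms of the expansion can have poles in the parameters. They cancel in the sum, and the bounds extend across them by the maximum principle.)

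\head{A total derivative}

The field $V_{\nu_0}$ has a null vector $DV_{\nu_0}$ at level $n$, where \cite{bsa}
\begin{equation}
D=\sum_{k_1+\dots+k_r=n}\frac{(n-1)!^2\;t^{\,n-r}}{\prod_{i=1}^{r-1}(k_1+\dots+k_i)(k_{i+1}+\dots+k_r)}\,L_{-k_1}\cdots L_{-k_r}. \label{bsa}
\end{equation}
The null vector of the first field of $M$ is obtained by $t\to-t$. Inside our correlators $D$ becomes an ordinary differential operator $\cD$ in $z$.

The equation obeyed by $M$ is the adjoint one, $\cD^\dagger M=0$. To see this, put $u_a=z_a-z$ for $a=2,3$. Then $L_{-k}$ acts as $\sum_a[(k-1)\Delta_au_a^{-k}-u_a^{1-k}\partial_{u_a}]$. The adjoint of this operator for the measure $du_2du_3$ is minus the same operator with $\Delta_a\to1-\Delta_a$. The coefficients in (\ref{bsa}) are unchanged when the order of the $k_i$ is reversed. So the adjoint of $D$ is $(-1)^n$ times the null vector operator of $M$. The product being integrated by parts is homogeneous of degree $-2$ in $(u_2,u_3)$, and the statement descends to the single variable $z$.

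There is consequently a bilinear differential expression $\cB$, the analogue of the Wronskian, with $f\,\cD g=\partial\cB(f,g)$ whenever $\cD^\dagger f=0$. The higher equation of motion \cite{hem} reads
\begin{equation}
D\bar D\,\partial_\nu V_\nu\big|_{\nu_0}=-bB_nV_{\nu_1},\qquad
B_n=\hat\mu^n\,b\,(-t^2)^{n-1}\frac{(n-1)!^2}{\gamma(tn)} . \label{hem}
\end{equation}
Let $\Lambda_\varepsilon$ be the correlator $\Lambda$ with $V_{\nu_0+\varepsilon}$ as its first field. Let $Y$ be the $\varepsilon$-derivative at $\varepsilon=0$ of the correlator whose first field is $X=DV_{\nu_0+\varepsilon}$. Both are single-valued. Using $\cB$ in the antiholomorphic variable only, we obtain
\begin{equation}
-bB_n\,(\cP M)\Lambda=\bar\partial J,\qquad J=\bar\cB(\cP M,Y). \label{total}
\end{equation}
The holomorphic operator $\cP$ is a spectator in this identity.

\head{Boundary terms}

Near $z=0$, $\Lambda_\varepsilon$ contains $n$ discrete terms with intermediate fields $V_{\nu_2+s+\varepsilon}$, whose coefficients have finite limits $C_s^L$. All its other terms are of order $\varepsilon$ and have the values of $\nu'$ listed above. These contribute to $J$ terms $z^{-2}|z|^{2\delta}(1+O(z,\bar z))$, whose integrals over a shrinking circle vanish. Only the $n$ discrete terms matter.

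The three-point form obeys $\langle h|L_{-k}Z|\Delta_2\rangle=(-1)^k(\Delta_Z+k\Delta_2-h)\langle h|Z|\Delta_2\rangle$ for any descendant $Z$. It depends on $h$ and on the weight of $V_{\nu_0+\varepsilon}$ only through their difference. At $\varepsilon=0$, $\langle h|X|\Delta_2\rangle$ is the fusion polynomial. With $\kappa=\Delta(\nu_0+\varepsilon)-\Delta_0\simeq-\nu_0\varepsilon/2N$, we therefore have
\begin{equation}
\langle h|X|\Delta_2\rangle=R(h-\kappa),\qquad R(h)=\prod_s(h-h_s). \label{fusion}
\end{equation}
The vector $L_1X$ is linear in $\kappa$ and vanishes at $\kappa=0$. Hence $L_1X=2\kappa D'V_{\nu_0+\varepsilon}$, where $D'$ is the sum of all the ways of deleting one $L_{-1}$ from $D$. We define numbers $\tau_s$ by
\begin{equation}
\frac{\langle h|D'V_{\nu_0}|\Delta_2\rangle}{R(h)}=\sum_s\frac{\tau_s}{h-h_s}. \label{tau}
\end{equation}
The level one term of a block is determined by
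\begin{equation}
\langle h|L_1\,X(1)|\Delta_2\rangle=(h+\Delta_{12}+\kappa)\langle h|X|\Delta_2\rangle+\langle h|(L_1X)|\Delta_2\rangle , \label{levelone}
\end{equation}
where we used $\Delta_0+n=\Delta_1$. We put $h=\Delta(\nu_2+s+\varepsilon)$ and keep the first order in $\varepsilon$. The holomorphic factor of the $s$-th term of $Y$ is then
\begin{equation}
\frac{R'(h_s)}{2N}\,z^{h_s-\Delta_1-\Delta_2}\Big\{m-s+z\,\frac{h_s+\Delta_{34}}{2h_s}\big[(m-s)(h_s+\Delta_{12})-2\nu_0\tau_s\big]+\dots\Big\}. \label{Yblock}
\end{equation}
Its antiholomorphic factor is a block of $\Lambda_0$. The $s$-th block of $M$ is
\begin{equation}
z^{\Delta_1+\Delta_2-h_s-1}\Big\{1+z\,\frac{(1-h_s-\Delta_{12})(1-h_s-\Delta_{34})}{2(1-h_s)}+\dots\Big\}. \label{Mblock}
\end{equation}

On a block of $M$ and a block of $\Lambda_0$, $\cB$ is constant. Since $R$ is the indicial polynomial of $\cD$, this constant is $\delta_{ss'}R'(h_s)$. So the $s$-th term of $J$ carries the factor
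\begin{equation}
\cC=C_s^MC_s^LR'(h_s)^2 . \label{C}
\end{equation}
This factor is the same for every $s$ and at all three punctures. Indeed, $M$ and $\Lambda_0$ are monodromy invariant forms on dual spaces of solutions. Their product commutes with the monodromy, and the numbers (\ref{C}) are its eigenvalues. The monodromy is irreducible for generic parameters, because for $N\to\infty$ at fixed $n_a/N$, $a\geq2$, the equation becomes a symmetric power of a general hypergeometric equation. Schur's lemma then applies.

At $z=\infty$ we need only the leading term. In the fusion polynomial the outgoing weight is now $\Delta_4-\kappa$, and the incoming field is $V_{\nu_4+s+\varepsilon}$. The factor which vanishes at $\varepsilon=0$ is
\[
\Delta_4-\kappa-\Delta(\nu_4+\varepsilon)\simeq(\nu_0+\nu_4)\,\varepsilon/2N .
\]
The derivative of this factor with respect to the exponent of $z$ is $\nu_4/(\nu_4+s)$. Hence $m-s$ in (\ref{Yblock}) is replaced by $(\nu_0+\nu_4)(1+s/\nu_4)$. The exponent of the corresponding block of $M$ is the argument of $p_\infty$ in (\ref{master}). Stokes' theorem now gives
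\begin{align}
\int d^2z\,(\cP M)\Lambda&=\frac{\pi\cC}{2NbB_n}\,\Sigma,\nonumber\\
\Sigma&=\Sigma_2+\Sigma_3-(\nu_0+\nu_4)\sum_s\Big(1+\frac s{\nu_4}\Big)p_\infty . \label{stokes}
\end{align}
Here $\Sigma_2$ is the residue at $z=0$ of the sum over $s$ of $\cP$ acting on (\ref{Mblock}), times (\ref{Yblock}) without the factor $R'(h_s)/2N$. The term $\Sigma_3$ is obtained in the same way with $z\to1-z$ and $2\leftrightarrow3$. For $\cP=1$ one finds $\Sigma=n\eta$, which is the formula of \cite{bz} in this range of parameters.

\head{Returning to the physical point}

We evaluate $\cC$ at $s=1-n$. The operator product coefficient of $V_{\nu_2+1-n}$ in $V_{\nu_0}V_{\nu_2}$ is ${\cal R}(\nu_2)/{\cal R}(\nu_2+1-n)$, since the reflected fields fuse with coefficient one. The remaining three-point function has $\sum\alpha=Q+b\eta/2$, and behaves as $2/b\eta$ \cite{dozz}. Moreover
\[
R'(h_{1-n})=t^{n-1}(n-1)!\prod_{r=0}^{n-2}(\nu_2-r).
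\]
Using (\ref{refl}) and $\gamma(x+1)=-x^2\gamma(x)$, we find that at the physical point
\[
\eta\,C^L_{1-n}R'(h_{1-n})^2\to\frac2b\,(-\hat\mu t^2)^{n-1}(n-1)!^2\frac{\gamma(tn_2)}{\gamma(t(m-1))}.
\]
Together with (\ref{Mnorm}) this gives $\eta\,\cC\to2B_n/\pi b$. The prefactor in (\ref{stokes}) thus behaves as $1/\eta$.

The integral itself is finite, so the rational function $\Sigma$ vanishes on the hypersurface $\eta=0$. Since $\partial\eta/\partial\nu_4=-1$, the physical integral is the limit of $-\partial\Sigma/\partial\nu_4$. The last term of $\Sigma$ gives the first line of (\ref{master}).

The term $\Sigma_2$ depends on $\nu_4$ only through $\Delta_{34}$, and it does so linearly. If $v$ is the coefficient of $\Delta_{34}$, its contribution to the integral is $-\nu_4v/2N$. On the leading term of (\ref{Mblock}), $\theta+S/2N$ equals $\Delta_{20}-h_s$. It is therefore convenient to take the basis $p_2(\zeta)=(\Delta_{20}-\zeta)^j$, $j=0,1,2$. From (\ref{Yblock}) and (\ref{Mblock}),
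\begin{equation}
v_j=\sum_s\frac{m-s}2\Big[h_s^j-(h_s-1)^j+\Delta_{12}\big(h_s^{j-1}-(h_s-1)^{j-1}\big)\Big]-\nu_0T_{j-1}, \label{vj}
\end{equation}
where $T_j=\sum_s\tau_sh_s^j$. We need only these three sums, and not the individual $\tau_s$.

Two of them come from the expansion of (\ref{tau}) at large $h$. Write $D=L_{-1}^n+gL_{-1}^{n-2}L_{-2}+\dots$, where the remaining monomials have at most $n-2$ generators. Put $e=h-\Delta_0-\Delta_2$ and $g'=g+\binom n2$. Then
\[
R=e^n-g'e^{n-1}+\dots,\qquad \langle h|D'V_{\nu_0}|\Delta_2\rangle=ne^{n-1}-(n-2)g'e^{n-2}+\dots
\]
The ratio is $n/e+2g'/e^2+\dots$, and $g'=\sum_s(h_s-\Delta_0-\Delta_2)$. With $\sum_ss^2=nS/3$ this gives
\begin{equation}
T_0=n,\qquad T_1=n\Big(\Delta_{20}-\frac S{6N}\Big).
\end{equation}

For $T_{-1}$ we use the fact that in the Verma module with $h=0$, the vector $L_{-1}|0\rangle$ is a primary of weight one. At $h=0$ the expression (\ref{levelone}) must therefore equal $(\Delta_{02}+\kappa)R(1-\kappa)$. The logarithmic derivative of this identity at $\kappa=0$ is
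\begin{equation}
\frac{2T_{-1}}{\Delta_{12}}=\sum_sw_s+\frac1{\Delta_{12}}-\frac1{\Delta_{02}},\qquad w_s=\frac1{h_s}+\frac1{1-h_s}.
\end{equation}
Finally, $(\nu_2+s)w_s=\Pi(\nu_2+s+1)-\Pi(\nu_2+s-1)$ with $\Pi(\nu)=4N^2/(\nu^2-N^2)$. The sum telescopes,
\[
\sum_s(\nu_2+s)w_s=\nu_2\Big(\frac1{\Delta_{12}}-\frac1{\Delta_{02}}\Big).
\]
We insert these results in (\ref{vj}), with $m=\nu_0-\nu_2$ and $\Delta_{20}=m(\nu_0+\nu_2)/4N$. The sum $\sum w_s$ cancels, and
\begin{equation}
v_0=-\frac{2Nn}m,\qquad v_1=v_0\Delta_{20},\qquad v_2=v_0\Delta_{20}^2+\frac{nS(2\nu_0-3m)}{6N}.
\end{equation}
Multiplying by $-\nu_4/2N$, and doing the same at $z=1$, we get the second line of (\ref{master}). This completes its derivation.

\head{The amplitudes}

For $\cP=1$ and $\cP=1/z$, (\ref{master}) gives
\begin{equation}
\int d^2z\,M\Lambda=n,\qquad\int\frac{d^2z}z\,M\Lambda=\frac{n\nu_4}m ,
\end{equation}
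and hence $I_0=-n\nu_3/m$. The first integral is the known type II coupling.

For $I_1$ and $I_2$, put $c=n-\sigma$, so that $S=c(c+2\sigma)$. From (\ref{F}) and (\ref{Ik}),
\[
\cP=\frac{1-z}z\Big[\theta-\frac{c(n_2+\sigma)}{2N}-\Big(\frac{c(n_3-\sigma)}{2N}-\frac{1-\sigma}2\Big)\frac z{z-1}\Big]^k .
\]
This operator has
\[
p_2(\zeta)=\Big(\zeta-\frac{c(m_2+2\sigma)}{2N}\Big)^k,\qquad
p_3(\zeta)=\delta_{k,2}\Big(\zeta-\frac{cm_3}{2N}\Big)\Big(\zeta-\frac{cm_3}{2N}-\sigma\Big).
\]
The value of $p_\infty$ in (\ref{master}) is $-[(c^2-2c\nu_4-2s\nu-s^2)/4N]^k$, where only $\nu$ is to be differentiated. Using $\sum_ss^4=nS(3S-4)/15$, the sum over $s$ in (\ref{master}) equals
\[
\frac{nc(\nu_4+\sigma)}{2N}\quad(k=1),\qquad
-\frac n{4N^2}\Big[c^2(\nu_4+\sigma)^2+\frac S3(\nu^2-1)\Big]\quad(k=2).
\]
With $m_2+m_3=\nu_0+\nu_4$ we obtain
\begin{equation}
NI_1=\frac{\sigma nc}2\,\frac{\nu_3-\nu_4}m,\qquad
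N^2I_2=\frac n4\Big[\frac{4c^2\nu_4}m-2c\nu_4-c^2+\frac S3\Big].
\end{equation}
Substitution in (\ref{qint}) and (\ref{xint}) gives, again without the factors $\delta^{IJ}$,
\begin{align}
(qq|qq)&=\frac nm\,(\nu_4\,\epsilon_{13}\epsilon_{24}+\nu_3\,\epsilon_{14}\epsilon_{23}),\nonumber\\
(xx|qq)&=-\sigma\,\frac{n(n-\sigma)}2\,\frac{\nu_3-\nu_4}m,\nonumber\\
(qq|xx)&=-\sigma n\Big[\frac{\nu_3(\nu_4-\sigma)}m-\frac{n-\sigma}2\Big],\nonumber\\
(xx|xx)&=-n(n-\sigma)\Big[\frac{\nu_3(\nu_4-\sigma)}m-\frac{n-2\sigma}3\Big]. \label{result}
\end{align}
Together with (\ref{pairings}) and the sign rule for $yy$, these are all the amplitudes of the states (\ref{states}).

\section{The $SO(32)$ and $E_8\times E_8$ Higgs branches}

\head{ADHM analysis}

The moduli space of $N-1$ instantons of $SO(32)$ is the Higgs branch of an $Sp(N-1)$ gauge theory with one antisymmetric hypermultiplet and 32 fundamental half-hypermultiplets \cite{adhm,witten}. The hyperk\"ahler quotient metric is the $L^2$ metric \cite{maciocia,dhkm}.

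Let $\C^N$ have an orthonormal basis $e_r$, $r\in Z_N$, and a symmetric bilinear form with $(e_r,e_{r'})=1$ if $r+r'=0$ mod $N$ and zero otherwise. Let $V$ be the span of $e_1,\dots,e_{N-1}$, and let $\C^2$ have a symplectic basis $\chi^\pm$. The gauge group acts on $V\otimes\C^2$. Following \cite{gns}, we combine the antisymmetric field and four of the fundamentals into two antisymmetric tensors $A,B$ of $\C^N\otimes\C^2$, with their components along $e_0\otimes e_0$ removed. We view $A$ and $B$ as operators. Their symplectic form is $\frac12{\rm Tr}(\delta B\,\delta A'-\delta A\,\delta B')$, and their squared norm is $\frac12{\rm Tr}(\delta A^\dagger\delta A+\delta B^\dagger\delta B)$. The other 28 fundamentals are the $q^I$.

In the Fourier basis, and up to its scale, the vacuum of \cite{gns} is
\begin{equation}
A=0,\qquad q^I=0,\qquad B\,(e_r\otimes\chi)=e_{r+1}\otimes\chi . \label{vac}
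\end{equation}
The F- and D-terms vanish because $B$ is unitary. The gauge group is completely broken because $e_0$ is a cyclic vector. The $SU(2)$ acting on $\C^2$ is $SU(2)_f$.

We recall the curvature of a hyperk\"ahler quotient of flat space (see \cite{dhkm}). The space $E$ consists of the vectors orthogonal to the complexified gauge orbit, for both the symplectic and the hermitian form. For a gauge generator $\xi_i$ define $\mu_i(v,v')=\omega(\xi_iv,v')$. Let ${\sf g}_{ij}$ be the metric on the gauge orbit, which is the mass matrix of the gauge bosons. In the quotient the gauge field is auxiliary. It has mass term ${\sf g}_{ij}$ and couples to the fermion current built from $\mu_i$. Eliminating it gives the four-fermion coupling
\begin{equation}
\Omega=\langle\mu_{12},\mu_{34}\rangle+\langle\mu_{13},\mu_{24}\rangle+\langle\mu_{14},\mu_{23}\rangle,\qquad
\langle\mu,\mu'\rangle\propto\mu_i\,({\sf g}^{-1})^{ij}\mu'_j , \label{curv}
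\end{equation}
where $\mu_{ab}=\mu(v_a,v_b)$. We will see that (\ref{curv}) agrees with (\ref{pairings}) term by term.

At (\ref{vac}), $\delta q^I$ is unconstrained. The conditions on $\delta A$ and $\delta B$ are that $[\delta A,B]$ and $[\delta B,B^{-1}]$ have no components in $V\otimes V$. In tensor components they read
\[
\delta A_{r,r'-1}=\delta A_{r-1,r'},\qquad \delta B_{r,r'+1}=\delta B_{r+1,r'},\qquad 1\leq r,r'\leq N-1 .
\]
The solutions are constant along segments of fixed $r+r'$. They are symmetric in $r,r'$, and therefore singlets of $SU(2)_f$. Dropping the identity on $\C^2$, a basis is
\begin{equation}
\delta A=\alpha_u=\!\!\sum_{\substack{r+r'=N+u\\0\leq r,r'\leq N-1}}\!\!e_r\otimes e_{r'},\qquad
\delta B=\beta_v=\!\!\sum_{\substack{r+r'=N+v\\1\leq r,r'\leq N}}\!\!e_r\otimes e_{r'},
\end{equation}
with $1-N\leq u\leq N-2$ and $2-N\leq v\leq N-1$. The vectors $\alpha_0$ and $\beta_0$ are the center of mass. The others are the ones listed in table 1. Their squared norms are the numbers of terms in the sums, and these agree with the CFT. The symplectic forms agree as well, since ${\rm tr}\,\beta_v\alpha_u=\delta_{u+v,0}\|\beta_v\|^2$. Table 1 is thus an isometry. Charge conjugation corresponds to $e_r\to e_{N-r}$, so we can again assume (\ref{range}).

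A gauge generator is a symmetric tensor $\xi$ of $V\otimes\C^2$, and its mass term is $\|[\xi,B]\|^2$. On the $V\otimes V$ indices the mass matrix acts as
\begin{equation}
({\sf g}\,\xi)_{r,r'}=2\xi_{r,r'}-\xi_{r+1,r'-1}-\xi_{r-1,r'+1}, \label{mass}
\end{equation}
where $\xi$ is zero if an index equals $0$ or $N$. This is the Dirichlet Laplacian on each chain of fixed $r+r'$. For $r+r'=m\leq N$ the sites are $r=1,\dots,m-1$, and the Green function is
\begin{equation}
G(r,p)=\min(r,p)-\frac{rp}m . \label{green}
\end{equation}

\head{Comparison with the amplitudes}

For two charged vectors, $\mu_{12}$ is $\delta^{I_1I_2}$ times their symmetrized tensor product, and it lies on the chain $r+r'=n_1+n_2$. So $\langle\mu_{12},\mu_{34}\rangle$ vanishes unless $\sum n_a=2N$. We fix the constant in (\ref{curv}), once and for all, by
\begin{equation}
\langle\mu_{12},\mu_{34}\rangle=\delta^{I_1I_2}\delta^{I_3I_4}\big[G(n_1,\nu_3)\,\epsilon_{13}\epsilon_{24}+G(n_1,\nu_4)\,\epsilon_{14}\epsilon_{23}\big], \label{qq}
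\end{equation}
which holds whenever $n_1+n_2=m\leq N$. In the range (\ref{range}), $G(n,\nu_3)=n\nu_4/m$ and $G(n,\nu_4)=n\nu_3/m$. This is the first line of (\ref{result}).

We turn to the singlets. The moment map vanishes between a singlet and a charged vector, between two $\alpha$'s, and between two $\beta$'s. The remaining case involves only the generators $\xi\in so(V)$, for which $\mu(\beta_v,\alpha_u)={\rm tr}\,\xi[\beta_v,\alpha_u]$. When $k$ and $k+u+v$ both lie between $1$ and $N-1$,
\begin{equation}
[\beta_v,\alpha_u]\,e_k=\big({\bf 1}_{\,0\leq k+u\leq N-1}-{\bf 1}_{\,1\leq k+v\leq N}\big)\,e_{k+u+v}. \label{comm}
\end{equation}
This vanishes if $u$ and $v$ have the same sign, so $\mu(x,y)=0$. Moreover $x_n^\sigma+y_n^\sigma$ is the operator $B^n$, and powers of $B$ commute. Hence $\mu(y,y)=-\mu(x,x)$. These are the pairing rules and the sign rule of section 3.

For the pair $x^+_{n_1},x^-_{n_2}$, (\ref{comm}) gives
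\[
\sum_r({\bf 1}_{r<n_1}-{\bf 1}_{r>n_2})\,(\xi e_r,e_{n_1+n_2-r})=2\sum_{r<n_1}(\xi e_r,e_{n_1+n_2-r}).
\]
We can write this in terms of charged fields. Let $\mu_r^\sigma=\mu(q_r^{I\sigma},q^{I,-\sigma}_{n_1+n_2-r})$, with no sum on $I$. Then for either sign of $\sigma$
\begin{equation}
\mu(x^\sigma_{n_1},x^{-\sigma}_{n_2})=\sigma\sum_{r\leq n_1-(1+\sigma)/2}(\mu_r^\sigma-\mu_r^{-\sigma}), \label{xx}
\end{equation}
where the sum includes only terms with both labels between $1$ and $N-1$. All the remaining components now follow from (\ref{qq}).

First let legs 1, 2 be singlets and legs 3, 4 be charged. For $r\leq n$, the pairing of $\mu_r^\sigma-\mu_r^{-\sigma}$ with $\mu_{34}$ is $-r(\nu_3-\nu_4)/m$. The sum of $r$ over the range in (\ref{xx}) is $n(n-\sigma)/2$. This gives the second line of (\ref{result}).

Next let legs 3, 4 be singlets, and put $P=\nu_4-(1+\sigma)/2$. For $r\leq n$, (\ref{qq}) and (\ref{xx}) give
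\begin{align}
\langle\mu_r^\sigma,\mu_{34}\rangle&=-\sigma\sum_{p=1}^P\big[G(r,p)-G(r,m-p)\big]\nonumber\\
&=-\sigma\sum_{p=1}^P\Big[\frac{r(m-2p)}m-\max(r-p,0)\Big]
=-\sigma r\Big[\frac{\nu_3(\nu_4-\sigma)}m-\frac{r-\sigma}2\Big], \label{qx}
\end{align}
and $\langle\mu_r^{-\sigma},\mu_{34}\rangle$ is the opposite of this. Setting $r=n$ gives the third line of (\ref{result}). Summing (\ref{qx}) as in (\ref{xx}), with $\sum r(r-\sigma)=n(n-\sigma)(n-2\sigma)/3$, gives the fourth. We conclude that ${\cal A}=\Omega$ in the $SO(32)$ theory.

To obtain (\ref{main}), use $\epsilon_{13}\epsilon_{24}-\epsilon_{14}\epsilon_{23}=\epsilon_{12}\epsilon_{34}$ in the first line of (\ref{result}), and set
\begin{equation}
\omega_{ab}=\delta^{I_aI_b}\epsilon_{ab},\qquad
{\cal K}=\frac12\sum_{\rm pairings}\delta^{I_1I_2}\delta^{I_3I_4}(\epsilon_{13}\epsilon_{24}+\epsilon_{14}\epsilon_{23}). \label{K}
\end{equation}

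\head{The $E_8\times E_8$ theory}

Here the instantons lie in one $E_8$, and the ADHM construction does not apply directly. At our point, $E$ is the sum of the same singlets and of $V\otimes{\bf 56}$. The fixed locus of the involution whose centralizer is $Spin(16)/Z_2$ is totally geodesic. Its component through our point is the moduli space of $SO(16)$ instantons, whose tangent space keeps the $({\bf 2},{\bf 12})$ in each ${\bf 56}=({\bf 2},{\bf 12})+({\bf 1},{\bf 32})$. Nothing in our computation depended on the range of $I$. Therefore $\cal A$ and $\Omega$ agree on this subspace.

Both tensors are $E_7$ invariant, so it remains to check that an invariant tensor is determined by this restriction. There is no invariant with an odd number of $\bf 56$'s. With two, the only invariant is $\omega$. With four there are four invariants, because ${\bf 56}\otimes{\bf 56}$ has four irreducible components. They are the three products $\omega\omega$ and Cartan's symmetric quartic.

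On the $({\bf 2},{\bf 12})$ the three products remain independent, and no non-zero combination of them is totally symmetric. Cartan's quartic restricts to a non-zero multiple of $(q^+\!\cdot q^+)(q^-\!\cdot q^-)-(q^+\!\cdot q^-)^2$, that is, of (\ref{K}). The restriction is thus injective, and ${\cal A}=\Omega$ on all of $E$. In particular (\ref{main}) holds for the $\bf 56$, with $\cal K$ the multiple of Cartan's quartic which restricts to (\ref{K}).

\section{Conclusions and Open Questions}

We have shown that the heterotic string on (\ref{cft}) reproduces the whole Riemann tensor of the instanton moduli space at the vacuum proposed in \cite{gns}, for every $N$ and for both gauge groups. For $E_8$, eqs.\ (\ref{main}) and (\ref{result}) give this tensor explicitly at a smooth point of the moduli space, for any instanton number.

The main question left open in \cite{gns} was the description of the massive charged states, since the heterotic string has no D-branes. We have not constructed these states, but the amplitudes determine their classical mass ratios. By (\ref{qq}), the coefficient of $\delta^{I_1I_2}\delta^{I_3I_4}\epsilon_{13}\epsilon_{24}$ in the $SO(32)$ amplitude with labels $(r,m-r,N-p,N-m+p)$ is the zero-momentum propagator $G(r,p)$. As the labels vary one obtains every entry of the inverse mass matrix. Diagonalizing it gives
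\begin{equation}
M_W^2\propto\sin^2\frac{\pi j}{2m},\qquad m=2,\dots,N,\quad j=1,\dots,m-1 .
\end{equation}
Each $m<N$ occurs twice, because of the conjugate chain. The states are $SU(2)_f$ triplets for odd $j$ and singlets for even $j$.

Several questions remain. We have not computed the overall constant, which relates the effective string coupling to the scale of the vacuum (\ref{vac}). Our comparison is also made at one point of the Higgs branch. Amplitudes with more legs should give the covariant derivatives of $\Omega$, and hence the metric near this point. The identity (\ref{total}) suggests a way to compute them, but the boundary terms are more involved. Finally, all our instantons lie in a single $E_8$. The problem raised in \cite{gns} of finding a solvable CFT with instantons in both factors is not addressed here.

\end{document}
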